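\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\font\cyr=wncyr10
\font\cyrs=wncyr7
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\sh}{\mathbin{\mbox{\cyrs X}}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tA}{\tilde{A}}

\begin{document}

\title{Mixable Shuffles, a Shift Automorphism and Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 17B38, 16T05, 16T30}

\begin{abstract}
Ebrahimi-Fard and Guo proved that the $\lambda$-divided power Hopf algebra and
the quasi-shuffle Hopf algebra have a common extension inside a free Rota-Baxter
algebra. We give a short proof, by showing that both coproducts come from
deconcatenation through conjugation by one automorphism. The argument constructs
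the two Hopf algebras along the way and extends them to the whole mixable shuffle
algebra, over any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the theorem of
Ebrahimi-Fard and Guo~\cite[Theorem~3.3]{E-G} on Hopf algebras in free
Rota-Baxter algebras.

Throughout, $\bfk$ is a commutative ring with identity and $\lambda$ is an
element of $\bfk$. A linear operator $P$ on a $\bfk$-algebra is a Rota-Baxter
operator of weight $\lambda$ if it satisfies
\[
 P(x)P(y)=P\big(xP(y)+P(x)y+\lambda xy\big).
\]
The identity is due to Baxter~\cite{Ba}, and the first free commutative objects
were built by Rota~\cite{Ro} and Cartier~\cite{Ca}. Guo and Keigher~\cite{G-K1}
described the free commutative Rota-Baxter algebra on a unitary algebra $B$ as
$\sha(B)=B\ot\sha^+(B)$, where $\sha^+(B)$ is spanned by the words on $B$ and
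carries the mixable shuffle product.

Let $\tA$ be obtained from a commutative algebra $A$ by adjoining an identity.
Two Hopf algebras sit inside $\sha(\tA)$. One is $\sha(\bfk)$, the
$\lambda$-divided power Hopf algebra of Andrews, Guo, Keigher and
Ono~\cite{A-G-K-O}. The other is $\sha^+(A)$, which was identified in~\cite{E-G}
with the quasi-shuffle algebra of Hoffman~\cite{Ho}. The theorem of Ebrahimi-Fard
and Guo says that the product of these two subalgebras has a Hopf algebra
structure extending both, when $\bfk$ is a subfield of $\mathbb{C}$ and $A$ comes
from a Hoffman set. Their proof shows that the two subalgebras are linearly
disjoint and then forms their tensor product. For the first factor it relies
on~\cite{A-G-K-O}, where the axioms are verified through identities between
multiple sums of binomial coefficients. For the second it relies on~\cite{Ho},
with three cases according to the weight.

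It is well known that deconcatenation makes $\sha^+(B)$ a Hopf algebra for
arbitrary $B$. This goes back to Newman and Radford~\cite{N-R}; see
also~\cite{H-I}. It was applied to free Rota-Baxter algebras by Guo, Thibon and
Yu~\cite{G-T-Y} and by Gao, Guo and Peng~\cite{G-G-P}. It does not by itself give
the theorem, because for $\lambda\neq0$ deconcatenation does not restrict to the
coproduct of~\cite{A-G-K-O}.

We show that one automorphism accounts for the difference. Let $D$ delete the
first letter of a word if that letter is the identity of $\tA$, and kill the word
if that letter is in $A$. Then $\theta=\id+\lambda D$ is an algebra automorphism
of $\sha^+(\tA)$. Conjugation by $\theta$ leaves deconcatenation unchanged on
$\sha^+(A)$ and turns it into the coproduct of~\cite{A-G-K-O} on the divided
powers. So the two Hopf algebras are Hopf subalgebras of one commutative Hopf
algebra, and the same is then true of their product. This proof needs no linear
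disjointness, no binomial identity and no distinction of weights. We quote only
the construction of the algebras in~\cite{G-K1}, which the statement presupposes,
and the facts that an antipode is unique and is an anti-homomorphism of
algebras~\cite[Chapter~4]{Sw}.

The ingredients have precedents. Deleting a first letter is a classical
derivation of the shuffle algebra~\cite{Re}, and derivations of weight $\lambda$
on mixable shuffle algebras were studied by Guo and Keigher~\cite{G-K2}. For the
divided powers alone, Liu~\cite[Remark~2.3.6]{Li} observed that a change of basis
identifies the Hopf algebra of~\cite{A-G-K-O} at $\lambda=-1$ with one arising in
$K$-theory, which gives another proof of its axioms. What we add is a change of
basis that is an automorphism of all of $\sha^+(\tA)$ and fixes $\sha^+(A)$,
together with the resulting proof.

Section~\ref{sec:mix} recalls the products and proves the known facts about them
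that we need (Theorem~\ref{thm:rel}). Section~\ref{sec:Hopf} proves the main
result (Theorem~\ref{thm:main}) and then uses $\theta$ to describe the elements of
the product (Theorem~\ref{thm:main2}).

\section{Mixable shuffles, quasi-shuffles, and deconcatenation}
\label{sec:mix}

Nothing in this section is new. Proofs are included to keep the argument
self-contained.

\subsection{Mixable shuffle product}

Let $B$ be a commutative $\bfk$-algebra, with or without identity, and write its
product as $[a,b]$. Put
\[
 \sha^+(B)=\bigoplus_{n\geq0}B^{\ot n}.
\]
We write a pure tensor as a {\bf word} $a_1\cdots a_n$ with {\bf letters}
$a_i\in B$, so that juxtaposition means concatenation. The empty word is
$\one\in B^{\ot0}=\bfk$.

Let $u$ and $v$ be words of lengths $m$ and $n$. A {\bf mixable shuffle} of $u$
and $v$ is a shuffle together with a set of marked pairs, each consisting of a
letter $a$ of $u$ immediately followed by a letter $b$ of $v$. Its term is
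obtained by replacing each marked pair with the single letter $\lambda[a,b]$. The
{\bf mixable shuffle product} $u\diamond v$ is the sum of these terms; it is
denoted by $\diamond^+$ in~\cite{E-G}. It makes $\sha^+(B)$ a commutative
associative algebra with identity $\one$~\cite{G-K1}. The terms without marked
pairs add up to the {\bf shuffle product} $u\sh v$.

Marked pairs cannot overlap. So a mixable shuffle, read from left to right, is
the same thing as a lattice path $p$ from $(0,0)$ to $(m,n)$ with steps $(1,0)$,
$(0,1)$ and $(1,1)$. If $a$ and $b$ are the next unused letters of $u$ and $v$,
these steps produce the letters $a$, $b$ and $\lambda[a,b]$ respectively. Writing
$p(u,v)$ for the resulting word, we have
\begin{equation}
 u\diamond v=\sum_p p(u,v).
\label{eq:path}
\end{equation}
This description goes back to Fares~\cite{Fa}; see~\cite[\S1.1]{Mo} for a recent
account.

\subsection{Quasi-shuffle product}

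A {\bf Hoffman set} is a locally finite, positively graded set $X$ with a
commutative and associative pairing $[\cdot,\cdot]$ on $X\cup\{0\}$ for which $0$
is absorbing and degrees add in nonzero products. All that matters here is that
the pairing makes the free module $\bfk X$ a commutative algebra. Hoffman's
{\bf quasi-shuffle product}~\cite{Ho} of words on $X$ is determined by
$\one*u=u*\one=u$ and
\[
 au*bv=a(u*bv)+b(au*v)+[a,b](u*v).
\]

\subsection{The connection}

Define {\bf deconcatenation} and its counit on $\sha^+(B)$ by
\[
 \Delta(a_1\cdots a_n)=\sum_{i=0}^n a_1\cdots a_i\ot a_{i+1}\cdots a_n,
 \qquad \vep(a_1\cdots a_n)=\delta_{n,0}.
\]

\begin{theorem}
\label{thm:rel}
Let $B$ be a commutative $\bfk$-algebra.
\begin{enumerate}
\item For letters $a,b$ and possibly empty words $u,v$,
\begin{equation}
 au\diamond bv=a(u\diamond bv)+b(au\diamond v)+\lambda[a,b](u\diamond v).
\label{eq:rec}
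\end{equation}
In particular, $\diamond$ is the quasi-shuffle product when $B=\bfk X$ and
$\lambda=1$.
\item $(\sha^+(B),\diamond,\Delta,\vep)$ is a Hopf algebra. Its antipode is given
on a nonempty word by
\begin{equation}
 S(w)=\sum_{w=w_1\cdots w_j}(-1)^j\,w_1\diamond\cdots\diamond w_j,
\label{eq:S}
\end{equation}
summed over all ways of cutting $w$ into nonempty words.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sort the paths in Eq.~(\ref{eq:path}) by their first step.

(2) Both iterates of $\Delta$ cut a word into three pieces, and $\vep$ is clearly
a multiplicative counit. Each step of a path $p$ produces one letter, so cutting
the word $p(u,v)$ amounts to cutting $p$ at a vertex. A path with a chosen vertex
is the same thing as a pair of cuts $u=u'u''$, $v=v'v''$, a path for $(u',v')$ and
a path for $(u'',v'')$. Hence
\[
 \Delta(u\diamond v)
 =\sum_{u=u'u'',\ v=v'v''}(u'\diamond v')\ot(u''\diamond v'')
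 =\Delta(u)\diamond\Delta(v),
\]
and we have a bialgebra. For the antipode we follow Takeuchi~\cite{Ta}. The map
$f(w)=\vep(w)\one-w$ kills $\one$, so its $j$-th convolution power kills all words
of length less than $j$. The geometric series in $f$ is therefore a well-defined
convolution inverse of $\id$. Written out, it is Eq.~(\ref{eq:S}).
\end{proof}

Part (1) gives~\cite[Theorem~2.5]{E-G}. In the setting
of~\cite[Corollary~2.6]{E-G}, part (2) gives the same Hopf algebra as that
corollary. Indeed, the structure used there is deconcatenation, pulled back along
$a_1\cdots a_n\mapsto\lambda^na_1\cdots a_n$ when $\lambda\neq0,1$, and this map
preserves $\Delta$ and $\vep$.

\section{Hopf algebras in free Rota-Baxter algebras}
\label{sec:Hopf}

Let $A$ be any commutative $\bfk$-algebra and let $\tA=\bfk e\oplus A$, where $e$
is an adjoined identity. Write $e_n$ for the word $e\cdots e$ of length $n$, with
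$e_0=\one$. We work with the algebra $H=\sha^+(\tA)$ and its subalgebras
\[
 K=\sha^+(\bfk e)=\bigoplus_{n\geq0}\bfk e_n,\qquad Q=\sha^+(A).
\]
Both are direct summands of the module $H$. Their product $K\diamond Q$ is the
span of the elements $x\diamond y$ with $x\in K$ and $y\in Q$. The algebra $H$
embeds in the free Rota-Baxter algebra $\sha(\tA)=\tA\ot H$ by $\alpha(w)=e\ot w$.
In~\cite{E-G}, $K$ and $\alpha(K)$ are called $\gamma^+(\sha^+(\bfk))$ and
$\gamma(\sha(\bfk))$.

The {\bf $\lambda$-divided power Hopf algebra} of~\cite[Theorem~1.1]{A-G-K-O} is
the algebra $K$ with the coproduct and counit
\begin{equation}
 \Delta_\lambda(e_n)=\sum_{i+j+k=n}(-\lambda)^k\,e_i\ot e_j,\qquad
 \vep_\lambda(e_n)=\delta_{n,0}+\lambda\delta_{n,1}.
\label{eq:AGKO}
\end{equation}
We do not assume that these formulas satisfy the Hopf algebra axioms. That is part
of the next theorem.

\begin{theorem}
\label{thm:main}
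Let $A$ be a commutative $\bfk$-algebra and let $\lambda\in\bfk$.
\begin{enumerate}
\item The algebra $H$ has a Hopf algebra structure that restricts to
Eq.~{\rm(\ref{eq:AGKO})} on $K$ and to the structure of Theorem~\ref{thm:rel} on
$Q$.
\item If $\bfk$ is a field, then $K\diamond Q$ is a Hopf subalgebra of $H$. Thus
it extends the Hopf algebras $K$ and $Q$, and the product of $\alpha(K)$ and
$\alpha(Q)$ in $\sha(\tA)$ extends the Hopf algebras $\alpha(K)$ and $\alpha(Q)$.
\end{enumerate}
\end{theorem}

For $\bfk\subseteq\mathbb{C}$ and $A=\bfk X$, part (2)
is~\cite[Theorem~3.3]{E-G}. The structure is also the one found there, since
algebra maps on $K\diamond Q$ are determined by their restrictions to $K$ and $Q$.

\begin{proof}
Let $\chi:\tA\to\bfk$ be the algebra homomorphism with $\chi(e)=1$ and
$\chi(A)=0$. Define linear operators $D$ and $\theta$ on $H$ by
\[
 D(\one)=0,\qquad D(aw)=\chi(a)w,\qquad \theta=\id+\lambda D,
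\]
where $a$ is a letter and $w$ is a word. By Proposition~\ref{pp:auto} below,
$\theta$ is an algebra automorphism that maps $K$ onto $K$ and fixes $Q$
pointwise. Transporting the Hopf algebra of Theorem~\ref{thm:rel} along $\theta$,
we get a Hopf algebra structure on the same algebra $H$:
\[
 \Delta'=(\theta^{-1}\ot\theta^{-1})\Delta\theta,\qquad
 \vep'=\vep\theta,\qquad S'=\theta^{-1}S\theta.
\]

(1) The antipode $S$ preserves $K$ and $Q$ by Eq.~(\ref{eq:S}), and hence so does
$S'$. On $Q$ the new structure equals the old one, because $\theta$ fixes $Q$. To
compute it on $K$, put $E=\sum_{n\geq0}e_nt^n$ and
$E\ot E=\sum_{i,j\geq0}(e_i\ot e_j)t^{i+j}$, and apply maps to coefficients. Then
$\Delta E=E\ot E$, $\vep E=1$ and $DE=tE$. So
$\theta^{\pm1}E=(1+\lambda t)^{\pm1}E$, and
\[
 \Delta'E=(1+\lambda t)\,\frac{E}{1+\lambda t}\ot\frac{E}{1+\lambda t}
 =\frac{E\ot E}{1+\lambda t},\qquad \vep'E=1+\lambda t.
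\]
The coefficients of $t^n$ are exactly Eq.~(\ref{eq:AGKO}).

(2) Since $H$ is commutative, $U=K\diamond Q$ is the subalgebra generated by $K$
and $Q$, and both $\Delta'$ and $S'$ are algebra homomorphisms. By (1), they send
these generators into $U\ot U$ and $U$ respectively. So $U$ is a Hopf subalgebra.
The last assertion follows by applying $\alpha$.
\end{proof}

\begin{proposition}
\label{pp:auto}
The operator $\theta=\id+\lambda D$ is an automorphism of the algebra
$(H,\diamond)$. It maps $K$ onto $K$ and fixes $Q$ pointwise.
\end{proposition}

\begin{proof}
Applying $D$ to Eq.~(\ref{eq:rec}) gives
\[
 D(au\diamond bv)=\chi(a)(u\diamond bv)+\chi(b)(au\diamond v)
 +\lambda\chi(a)\chi(b)(u\diamond v).
\]
In other words,
\[
 D(x\diamond y)=Dx\diamond y+x\diamond Dy+\lambda\,Dx\diamond Dy
\]
for nonempty words $x$ and $y$. This also holds if $x$ or $y$ is $\one$.
Multiplying by $\lambda$ and adding $x\diamond y$, we obtain
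$\theta(x\diamond y)=\theta x\diamond\theta y$. Since $D$ shortens words, $\theta$
has the inverse $\sum_{j\geq0}(-\lambda D)^j$. The remaining claims follow from
$D(K)\subseteq K$ and $D(Q)=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. To see why $\theta$ is a
shift, suppose that $\bfk\supseteq\mathbb{Q}$. Then $K$ is the polynomial algebra
on $e_1$, and $\theta$ acts on it by $e_1\mapsto e_1+\lambda\one$.

We close by recovering the two other results of~\cite{E-G} on $K\diamond Q$, namely
linear disjointness (Proposition~3.4 there) and the description of its elements
(Theorem~3.6 there). A {\bf one-shuffled element} is a shuffle product $e_m\sh w$,
where $m\geq0$ and $w$ is a word on $A$.

\begin{theorem}
\label{thm:main2}
Over any commutative ring $\bfk$, the multiplication map $\mu:K\ot Q\to H$ is
split injective as a map of modules, and its image $K\diamond Q$ is spanned by the
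one-shuffled elements.
\end{theorem}

In Theorem~\ref{thm:main}(2), the field was used only to regard $U\ot U$ as a
submodule of $H\ot H$. This is valid for any direct summand $U$, so that statement
also holds over every commutative ring.

\begin{proof}
Define $\mu_0:K\ot Q\to H$ by $\mu_0(x\ot y)=x\sh y$. By Lemma~\ref{lem:prod}
below, $\mu$ is the composite of $\mu_0$ with the linear automorphism of $K\ot Q$
that equals $\theta^n\ot\id$ on $K\ot A^{\ot n}$. So it suffices to treat $\mu_0$,
whose image is the span of the one-shuffled elements by definition.

The module $H$ is the direct sum of the tensor products whose factors are each
$\bfk e$ or $A$. Project onto the summands $(\bfk e)^{\ot m}\ot A^{\ot n}$, whose
sum is a copy of $K\ot Q$. The only shuffle in $e_m\sh w$ that survives is the
concatenation $e_mw$. So this projection is a left inverse of $\mu_0$.
\end{proof}

It remains to prove the following form of~\cite[Lemma~3.5]{E-G}.

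\begin{lemma}
\label{lem:prod}
If $w$ is a word of length $n$, then $e_m\diamond w=\theta^n(e_m)\sh w$.
\end{lemma}

\begin{proof}
In a path for $(e_m,w)$ with $i$ diagonal steps, replace each diagonal step by a
marked step $(0,1)$. This is a bijection onto the paths for $(e_{m-i},w)$ that have
no diagonal steps and have $i$ of their $n$ steps $(0,1)$ marked. Since $[e,b]=b$,
the old term is $\lambda^i$ times the new one. Therefore
\[
 e_m\diamond w=\sum_{i=0}^m\binom{n}{i}\lambda^i\,e_{m-i}\sh w
 =(\id+\lambda D)^n(e_m)\sh w.\qedhere
\]
\end{proof}

\end{document}
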